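\documentclass{amsart}
\usepackage{enumerate,amssymb,hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}{Claim}
\newtheorem*{THMMAIN}{Theorem~\ref{thm:main}}
\newtheorem*{THMCDS}{Theorem~\ref{thm:cds}}
\newtheorem*{CORREG}{Corollary~\ref{cor:reg}}
\newcommand\abs[1]{\lvert #1\rvert}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\comp}{comp}

\begin{document}
\title{Even-cycle decompositions of highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{strongly even-cycle decomposable} if each of its subdivisions of even size is an edge-disjoint union of cycles of even length. We prove that an Eulerian graph of maximum degree $\Delta$ has this property as soon as its connectivity is at least $C(\log\Delta)^4$, where $C$ is an absolute constant. In particular, for every sufficiently large even $d$, all $d$-connected $d$-regular graphs and all connected vertex-transitive graphs of degree $d$ are strongly even-cycle decomposable.
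\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
An \emph{even-cycle decomposition} of a graph is a partition of its edges into cycles of even length. A graph that has one is \emph{Eulerian}, meaning that all degrees are even, and it has an even number of edges. Jackson~\cite{jackson} surveys the early work on when these conditions suffice. Our graphs are finite and loopless, and may have parallel edges.

Following Huynh, King, Oum and Verdian-Rizi~\cite{hkov}, we call a graph \emph{strongly even-cycle decomposable} if all its subdivisions with an even number of edges have even-cycle decompositions. The classical positive results exclude a minor.

\begin{THM}[Seymour~\cite{seymour}, Zhang~\cite{zhang}]
A $2$-connected Eulerian graph is strongly even-cycle decomposable if it is planar or, more generally, if it has no $K_5$-minor.
\end{THM}

Other positive results concern graphs with no odd-$K_4$-minor~\cite{hov}, and cographs and graphs built by joins and substitutions~\cite{hkov}.

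The smallest simple obstruction is $K_5$, and there have been repeated attempts to rule out the others by assuming more connectivity. Markstr\"om~\cite{markstrom} described $2$-connected $4$-regular graphs with no even-cycle decomposition, and M\'a\v{c}ajov\'a and Maz\'ak~\cite{mm} found $3$-connected ones. Answering a question of Jackson, Rizzi~\cite{rizzi} constructed infinitely many $4$-connected obstructions, and these can also be made $4$-regular~\cite{lc}. See Diko and Maz\'ak~\cite{dm} for a recent account. As far as we know, no general sufficient condition in terms of connectivity has been established, even for $d$-connected $d$-regular graphs.

We prove such a condition. It does not involve the number of vertices, and it allows the maximum degree to be far larger than the connectivity.

\begin{THMMAIN}
There is a constant $C$ with the following property. Let $G$ be an Eulerian graph having a $k$-connected spanning subgraph of maximum degree at most $\Delta$, where $\Delta\ge2$. If $k\ge C(\log\Delta)^4$, then $G$ is strongly even-cycle decomposable.
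\end{THMMAIN}

\begin{CORREG}
There is a constant $D$ such that the following Eulerian graphs are strongly even-cycle decomposable:
\begin{enumerate}[(i)]
\item $d$-connected $d$-regular graphs with $d\ge D$;
\item connected simple vertex-transitive graphs of degree at least $D$;
\item graphs on $n\ge2$ vertices with connectivity at least $D\log n$.
\end{enumerate}
\end{CORREG}

By the examples above, (i) fails for $d=4$. The main new step is a criterion that holds for graphs of arbitrary degree. A \emph{connected dominating set} is a vertex set that induces a connected subgraph and contains a neighbor of every vertex outside it.

\begin{THMCDS}
Every Eulerian graph with $2000$ pairwise disjoint connected dominating sets is strongly even-cycle decomposable.
\end{THMCDS}

Censor-Hillel, Ghaffari and Kuhn~\cite{cgk} and Censor-Hillel et al.~\cite{cgghk} obtain such sets when the connectivity grows with $\log n$. Dragani\'c and Krivelevich~\cite{dk} obtain them in pseudorandom graphs. Neither result covers Theorem~\ref{thm:main}, so we construct the sets that we need. The construction uses Mader's minimal dense subgraphs~\cite{mader}, a count in the style of Lov\'asz and Yemini~\cite{ly}, the layered sampling of~\cite{cgk}, and Haxell's alternating trees~\cite{haxell}. Its gradual replacement of subgraphs by cliques was suggested by closure arguments in rigidity theory~\cite{villanyi}.

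We do not prove that some absolute constant connectivity suffices for \emph{all} Eulerian graphs. Theorem~\ref{thm:cds} alone cannot give this, since constant connectivity does not force even two disjoint connected dominating sets~\cite{cgk}. We have not optimized the constants or the exponent $4$.

Section~\ref{sec:sign} recalls signed graphs, and Section~\ref{sec:cds} proves Theorem~\ref{thm:cds}. In Section~\ref{sec:clusters} we break a highly connected graph into clusters. We color them at random in Section~\ref{sec:random} and repair the coloring in Section~\ref{sec:repair}. The main theorem and its corollary follow in Section~\ref{sec:main}. Logarithms are natural.

\section{Signed graphs}\label{sec:sign}
A \emph{signature} of $G$ is a map $\sigma\colon E(G)\to\mathbb Z_2$. An edge, path or cycle is \emph{even} or \emph{odd} according to the sum of $\sigma$ over its edges. Record the parity of the length of each subdivided edge as its sign. Then $G$ is strongly even-cycle decomposable exactly when $E(G)$ splits into even cycles for every signature with an even number of odd edges~\cite{hkov}.

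To \emph{re-sign} a vertex set $X$ is to change the signs of the edges with exactly one end in $X$. This preserves the parity of each cycle. In an Eulerian graph it also preserves the parity of the number of odd edges. A subgraph is \emph{balanced} if all its cycles are even. Equivalently, it has a \emph{potential}: a map $\pi$ from its vertices to $\mathbb Z_2$ with $\sigma(uv)=\pi(u)+\pi(v)$ on each of its edges.

The following use of trees to correct degrees is standard; compare the treatment of almost balanced graphs in~\cite{hov}.

\begin{LEM}\label{lem:close}
Let $T_1,\dots,T_r$ be vertex-disjoint trees in a signed graph, and let $J$ be a set of edges outside them. Suppose that $J\cup T_1\cup\dots\cup T_r$ is balanced, that every vertex of odd degree in $J$ lies in one of the trees, and that each tree contains an even number of such vertices. Then $J$, together with some edges of the trees, is an edge-disjoint union of even cycles.
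\end{LEM}
\begin{proof}
In each tree, pair up the vertices of odd degree in $J$ and take the symmetric difference of the paths joining the pairs. Adding these edges to $J$ gives a balanced Eulerian graph. Any decomposition of it into cycles will do.
\end{proof}

\section{Connected dominating sets}\label{sec:cds}

\begin{THM}\label{thm:cds}
Every Eulerian graph with $2000$ pairwise disjoint connected dominating sets is strongly even-cycle decomposable.
\end{THM}
\begin{proof}
Let $G$ be such a graph, and let $\sigma$ have an even number of odd edges. Partition $V(G)$ into \emph{parts} $V_1,\dots,V_4$, each containing $500$ of the given sets. Deleting fewer than $500$ vertices leaves one of these sets intact, so each $G[V_a]$ is $499$-connected.

Re-sign to minimize the number of odd edges inside parts. Then at least half of the edges in each cut of $G[V_a]$ are even. By the theorem of Nash-Williams and Tutte~\cite{nw,tutte}, a $2r$-edge-connected graph has $r$ edge-disjoint spanning trees. Hence $G[V_a]$ has $100$ edge-disjoint spanning trees consisting of even edges. Call these trees \emph{reserved}. Orient the edges between each two parts so that indegree and outdegree differ by at most one at every vertex. Each vertex then has at least $250$ outgoing edges to each other part, which we call its \emph{own} edges.

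We repeatedly delete even cycles. The remaining graph stays Eulerian and keeps an even number of odd edges. From now on, an edge means a remaining edge, and a reserved tree is withdrawn from the reserve once it has been used.

\medskip\noindent\textbf{Step 1.} \emph{We delete all but at most $32$ of the odd edges inside parts.}

First delete even cycles consisting of such edges for as long as possible. The odd edges left in $G[V_a]$ form a graph whose blocks are edges and odd cycles of length at least three. This graph is a union of two forests, and so it splits into four star forests.

Consider one of these star forests, and let $V_b,V_c$ be two other parts. Choose a center in each star. For each leaf $u$, choose own edges $\alpha(u)$ to $V_b$ and $\beta(u)$ to $V_c$. For $\theta\in\mathbb Z_2$, let $F_\theta$ consist of the edges whose leaf $u$ satisfies
\[
\sigma(\alpha(u))+\sigma(\beta(u))+\theta=1.
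\]
We treat $F_0$ and $F_1$ in turn.

Set $\pi=0$ on $V_b$ and $\pi=\theta$ on $V_c$. For each center $z$, choose an own edge $\alpha(z)$ to $V_b$ and set $\pi(z)=\sigma(\alpha(z))$. For each edge $zu$ of $F_\theta$, set $\pi(u)=\pi(z)+1$. Exactly one of $\alpha(u),\beta(u)$ is consistent with the potential $\pi$. Let $J$ consist of $F_\theta$, this consistent edge for each leaf, and $\alpha(z)$ for each center $z$ of odd degree in $F_\theta$.

All vertices of $V_a$ have even degree in $J$. Hence the numbers of edges of $J$ entering $V_b$ and $V_c$ have the same parity. If both are odd, choose a leaf $u$ with $\beta(u)\in J$, and let $z$ be its center. Remove $zu$ and $\beta(u)$ from $J$, and add or remove $\alpha(z)$ so that $z$ again has even degree. Now both numbers are even. By Lemma~\ref{lem:close}, we can delete $J$ using one reserved tree in each of $V_b$ and $V_c$.

There are $32$ such rounds, and each leaves at most one edge of $F_\theta$. Call the edges left \emph{exceptional}. Every vertex has lost at most $8$ own edges.

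\medskip\noindent\textbf{Step 2.} \emph{We delete the exceptional edges.}

We use at most $32$ rounds. Each uses at most one reserved tree per part and at most five edges between parts. Thus every vertex always retains at least $80$ own edges to each other part.

Let $e$ be exceptional, and let $f$ be another exceptional edge if there is one. Choose parts $V_b,V_c$ containing neither edge. Put $U=V_b\cup V_c$ and $O=V(G)\setminus U$. After re-signing $V_c$ if necessary, two reserved trees and one edge between them form a tree $T$ of even edges spanning $U$.

An \emph{ear} is a path with both ends in $U$ and nonempty interior in $O$; we allow its ends to coincide. An even ear extends through $T$ to an even cycle. If $e$ or $f$ lies on an even ear with three edges, delete such a cycle and end the round.

Otherwise, at each end of $e$ or $f$, all edges to $U$ have the same sign. For this round only, re-sign some vertices of $O$ so that each vertex of $O$ has an even edge to $U$. Then $e$ and $f$ are odd, and all edges from their ends to $U$ are even. We use the following observation.
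\begin{quote}
$(*)$ Any two odd edges of $G[O]$ whose ends have only even edges to $U$ can be deleted together.
\end{quote}
Indeed, if they are parallel, they form an even cycle. If they share one end, they lie on an even ear with four edges. If they are disjoint, extend each to an odd three-edge path from $V_b$ to $V_c$. The two paths have disjoint interiors, so Lemma~\ref{lem:close} applies with potential $0$ on $V_b$ and $1$ on $V_c$.

This finishes the round when $f$ exists. Suppose that $e$ is the only exceptional edge. Extend it to an odd three-edge path $P$ from $V_b$ to $V_c$. By parity, there is an odd edge $e'\ne e$. It does not lie inside $V_b$ or $V_c$. There are three cases.
\begin{itemize}
\item If $e'$ joins $V_b$ to $V_c$, apply Lemma~\ref{lem:close} to $P\cup\{e'\}$.
\item Suppose some $v\in O$ has an odd edge to $U$. Then $v$ has edges of both signs to $U$, so it is not an end of $e$. It has edges to both $V_b$ and $V_c$, so it is the middle vertex of an odd two-edge path $P'$ from $V_b$ to $V_c$. Apply Lemma~\ref{lem:close} to $P\cup P'$.
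\item Otherwise $e'$ lies in $G[O]$, and $(*)$ applies to $e$ and $e'$. If $e'$ belongs to a reserved tree, withdraw that tree too.
\end{itemize}

\medskip\noindent\textbf{Step 3.} \emph{We delete the edges between parts.}

All edges inside parts are now even. Divide the edges between parts into twelve \emph{classes}, according to their sign and the pair of parts they join. For each pair, choose a class with at least ten edges. Call it \emph{common} and call the other class \emph{rare}. The signs of the common classes define a signed $K_4$, denoted by $Q$.

Given a cycle of $K_4$, represent each of its edges by an edge of $G$ between the corresponding parts. Joining the representatives through reserved trees gives a cycle of $G$, whose sign is the sum of their signs.

Mark one edge in each rare class of odd size. If $Q$ is unbalanced, each of its edges lies on an odd cycle. Hence we can delete each marked edge in an even cycle whose other edges between parts are common. If $Q$ is balanced, re-sign parts so that the common classes are even. The rare edges are then precisely the odd edges, so the number of marked edges is even. Any two edges of $K_4$ lie on a cycle, so we can delete the marked edges in pairs in the same way.

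After at most six such deletions, every rare class has even size. The common classes of odd size correspond to an Eulerian subgraph of $Q$, which is empty or a single cycle. This cycle is even, because the number of odd edges of $G$ is even. Delete a corresponding cycle of $G$. Now every class has even size, and Lemma~\ref{lem:close} deletes each class using one tree in each of its two parts.

\medskip
Each part has supplied at most $32+32+7+6<100$ trees. What remains is an Eulerian graph with only even edges, and it decomposes into even cycles.
\end{proof}

\section{Clusters}\label{sec:clusters}
This section and the next two prove the following auxiliary statement.

\begin{PROP}\label{prop:cds}
For each positive integer $t$ there is a constant $C_t$ with the following property. If $\Delta\ge2$ and $k\ge C_t(\log\Delta)^4$, then every simple $k$-connected graph of maximum degree at most $\Delta$ has $t$ disjoint connected dominating sets.
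\end{PROP}

Fix such a graph $H$, with vertex set $V$. Put
\begin{gather*}
L=\lceil300\log\Delta\rceil,\qquad p=\frac1{t(L+1)},\qquad \kappa=8+2p^{-2},\qquad M=\Delta^5,\\
d_0=2\kappa,\qquad d_1=4t^2(d_0+2),\qquad c_0=2d_1,\qquad c_1=8tc_0.
\end{gather*}
By taking $C_t$ large, we may assume that $\Delta\ge k\ge4c_1d_1$ and that $\Delta$ is sufficiently large in terms of $t$.

Let $\mathcal B$ be a family of subsets of $V$, called \emph{bodies}. Define a graph $\Gamma$ whose \emph{nodes} are the vertices of $H$ and the bodies. Join each body to its members. Join two vertices if they are adjacent in $H$ and no body contains both. The word \emph{vertex} will always mean a member of $V$. We identify a set of nodes with the subgraph it induces.

For a set $K$ of nodes and a vertex $v\in K$, let $e_K(v)$ and $m_K(v)$ be the numbers of vertices and bodies of $K$ adjacent to $v$. Call $v$ \emph{exposed}, \emph{private} or \emph{shared} in $K$ according as $m_K(v)$ is $0$, $1$ or at least $2$. Let $\nu(K)$ be the total number of bodies and exposed vertices of $K$. For $i\in\{0,1\}$, define
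\[
w_i(K)=\sum_{v\in K\cap V}\Bigl(\tfrac12e_K(v)+c_i(m_K(v)-1)\Bigr)-c_id_i\abs{K\cap\mathcal B}.
\]

We record two properties of $w_i$. First, suppose that $K=K_1\cup K_2$, that $Z=K_1\cap K_2$ consists of vertices, and that no edge joins $K_1\setminus Z$ to $K_2\setminus Z$. Then
\begin{equation}\label{eq:sep}
w_i(K)\le w_i(K_1)+w_i(K_2)+c_i\abs Z.
\end{equation}
Second, $w_i(K)\ge0$ provided that every exposed vertex has at least $2c_i$ neighbors in $K$ and every body $B$ of $K$ satisfies
\begin{equation}\label{eq:share}
c_i\,\abs{\{v\in B\cap K:v\text{ is shared}\}}+\sum_{v\in B\cap K\text{ private}}e_K(v)\ \ge\ 2c_id_i.
\end{equation}
To see this, divide the term of each non-exposed vertex equally among its bodies.

Call $K$ \emph{$r$-robust} if $K-Z$ is nonempty and connected for every set $Z$ of at most $r$ vertices. Suppose that $K$ contains a vertex, that each vertex of $K$ has at least two neighbors in $K$, and that each exposed vertex has at least $c_0$. We call $K$ a \emph{small cluster} if it is $\kappa$-robust and $\abs K\le\Delta^6$. We call it a \emph{large cluster} if the following hold.
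\begin{enumerate}[(L1)]
\item Each exposed vertex has at least $c_1$ neighbors in $K$.
\item Each body $B$ of $K$ has a \emph{certificate}. This is a set of shared vertices in $B\cap K$, each of weight $c_1$, and of edges of $K$ from private vertices in $B$ to other vertices, each of weight $1$. Its total weight lies between $c_1d_1$ and $2c_1d_1$, and no vertex is an end of more than $c_1$ of its edges.
\item Each nonempty $Q\subseteq K$ with $w_0(Q)\ge0$ has $\nu(Q)>M$.
\item If $K$ is partitioned into two sets, each containing more than $M$ nodes counted by $\nu(K)$, then more than $M/2$ edges join the two sets.
\end{enumerate}

\begin{LEM}\label{lem:small}
If a nonempty set $Q$ of nodes has $w_0(Q)\ge0$ and $\nu(Q)\le M$, then $Q$ contains a small cluster.
\end{LEM}
\begin{proof}
The negative contributions to $w_0(Q)$ come from bodies and exposed vertices, and total at most $c_0d_0M$. Each edge between vertices, and each shared vertex, contributes at least $1$. Choose at most $c_0d_0M$ of these to offset the negative contributions. Keep only their vertices, the exposed vertices and the bodies. We may thus assume that $\abs Q\le M+2c_0d_0M\le\Delta^6$.

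Call a set \emph{admissible} if it contains a body or at least $2\kappa$ vertices. Since $w_0(Q)\ge0$, the set $Q$ is admissible. Choose a minimal admissible $K\subseteq Q$ with $w_0(K)\ge-c_0\kappa$. It contains a vertex, since $d_0>\kappa$. If it contains no body, then $\abs K>c_0$, because
\[
\binom n2-c_0n<-c_0\kappa\qquad\text{for }2\kappa\le n\le c_0.
\]
Hence $K-v$ is admissible for each vertex $v$, and minimality gives
\[
e_K(v)+c_0(m_K(v)-1)=w_0(K)-w_0(K-v)>0.
\]
This implies the required degree conditions.

Let $Z$ be a set of at most $\kappa$ vertices. Certainly $K-Z$ is nonempty. Suppose it splits into nonempty sets $A_1,A_2$ with no edges between them. Each $A_j$ contains a body or an exposed vertex, so $A_j\cup Z$ is admissible. Minimality and \eqref{eq:sep} give $w_0(K)<-2c_0\kappa+c_0\kappa$, a contradiction.
\end{proof}

\begin{LEM}\label{lem:cluster}
If every body has at least $c_0$ vertices and no body equals $V$, then $\Gamma$ contains a small or a large cluster.
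\end{LEM}
\begin{proof}
We first show that $w_i(\Gamma)\ge0$ for $i=0,1$. Exposed vertices have at least $k$ neighbors, so it suffices to check \eqref{eq:share} for each body $B$.

If $\abs B\le k/2$, then each private vertex $v\in B$ has $e_\Gamma(v)\ge k/2\ge c_i$. The left side of \eqref{eq:share} is then at least $c_0c_i\ge2c_id_i$. Suppose $\abs B>k/2$. Let $S$ be the set of vertices of $B$ that have a neighbor in $\Gamma$ other than $B$. Either $S=B$, or $S$ separates $B\setminus S$ from $V\setminus B$ in $H$. In both cases $\abs S\ge k/2\ge2c_id_i$, which suffices.

Assume that there is no small cluster. By Lemma~\ref{lem:small}, every nonempty $Q$ with $\nu(Q)\le M$ has $w_0(Q)<0$. In particular, $\nu(\Gamma)>M$.

Consider such a set $Q$, with $b$ exposed vertices, $q$ bodies and $e$ edges between vertices. Let $a$ be the sum of $m_Q(v)-1$ over its shared vertices. Then $w_i(Q)=e+c_i(a-b-d_iq)$, so $e\le c_0(b+d_0q)$. Applying the same bound on $w_0$ after deleting the exposed vertices gives $a\le d_0q$. Therefore
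\begin{equation}\label{eq:sparse}
w_1(Q)\le(c_0-c_1)b+(c_0d_0+c_1d_0-c_1d_1)q\le-\tfrac12c_1\nu(Q).
\end{equation}

Choose $K$ minimal subject to $\nu(K)\ge M$ and $w_1(K)>-c_1M/2$. It contains a vertex, and \eqref{eq:sparse} gives $\nu(K)>M$. Deleting a vertex lowers $\nu$ by at most one. So minimality gives $e_K(v)+c_1(m_K(v)-1)>0$ for each vertex $v$. This proves the degree conditions and (L1). We already have (L3).

For (L2), let $B$ be a body of $K$. Let $P$ be the set of private vertices $v\in B\cap K$ with $e_K(v)<c_1$. Deleting $B$ and $P$ lowers $\nu$ by at most one, so it lowers $w_1$. That is,
\[
c_1\abs{(B\cap K)\setminus P}+\sum_{v\in P}e_K(v)>c_1d_1.
\]
Take the shared vertices in $B\cap K$, and $\min(e_K(v),c_1)$ edges to other vertices at each private vertex $v\in B\cap K$. Discard items until the total weight is in the required range. The other ends of the chosen edges lie outside $B$. Each such end meets fewer than $c_0$ of them: otherwise this end, $c_0$ of its neighbors in $B$, and $B$ would form a small cluster.

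Finally, suppose a partition $(A_1,A_2)$ violates (L4). Let $Z$ be a set of at most $M/2$ vertices meeting all edges between $A_1$ and $A_2$. Each $A_j\cup Z$ is a proper subset of $K$ with $\nu(A_j\cup Z)\ge M$. Minimality and \eqref{eq:sep} give $w_1(K)\le-c_1M+c_1M/2$, a contradiction.
\end{proof}

Start with $\mathcal B=\emptyset$. While no body equals $V$, choose a cluster $K$ and fix its type, small or large. Replace the bodies of $K$ by one new body, consisting of their members and the vertices of $K$. The new body has at least $c_0$ vertices, so Lemma~\ref{lem:cluster} continues to apply.

This operation increases the degree in $\Gamma$ of no vertex. It lowers the degree of each vertex $v\in K$ by at least $\deg_K(v)-1\ge1$. So the process ends. From now on, a \emph{cluster} means one of the graphs $K$ chosen during the process. We have shown that
\begin{equation}\label{eq:load}
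\text{each vertex $v$ lies in at most $\Delta$ clusters, and }\sum_{K\ni v}\deg_K(v)\le2\Delta.
\end{equation}
Also, $\deg_K(v)\le\Delta$ for each cluster $K$ and each vertex $v$ of $K$.

A \emph{coloring} assigns colors from $\{1,\dots,t\}$ to some or all vertices. For a coloring $g$, let $K_x(g)$ be the subgraph of $K$ induced by its bodies and its vertices of color $x$.

\begin{LEM}\label{lem:combine}
Suppose that, for every cluster $K$ and color $x$, the graph $K_x(g)$ is connected and contains a neighbor of each vertex of $K$. Then $H$ has $t$ disjoint connected dominating sets.
\end{LEM}
\begin{proof}
Fix $x$. For each body $B$ created in the process, we find a connected set $D(B)$ of vertices of color $x$ that contains an $H$-neighbor of every member of $B$. Suppose $B$ arises from $K$. Let $D(B)$ consist of the vertices of $K_x(g)$ and the sets $D(B')$ for the bodies $B'$ of $K$. If a vertex is adjacent to $B'$ in $K$, then it has a neighbor in $D(B')$. Both required properties follow by induction. The last body is $V$.
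\end{proof}

\section{Random colorings}\label{sec:random}
Color every vertex independently and uniformly at random, and call the coloring $f$.

\begin{LEM}\label{lem:sample}
Let $K$ be a small cluster. With probability at least $1-\Delta^{-8}$, every $K_x(f)$ is $8$-robust.
\end{LEM}
\begin{proof}
Fix $x$ and a set $Z$ of at most eight vertices, and put $K'=K-Z$. Let $S_0,\dots,S_L$ be independent random sets, each containing each vertex of $K'$ independently with probability $p$. Since $(L+1)p=1/t$, we can couple them with $f$ so that all their vertices have color $x$. Let $U_j$ consist of the bodies of $K$ and $S_0\cup\dots\cup S_j$.

Except with probability at most $\Delta^6(1-p)^{c_0-8}\le\Delta^6e^{-2L}$, every vertex of $K'$ has a neighbor in $U_0$. Assume this holds. Adding vertices to $U_0$ then creates no new components.

Suppose $U_j$ has $q\ge2$ components, and let $Q$ be one of them. Consider a path in $K'$ from $Q$ to another component, with interior outside $U_j$. Take its last interior vertex adjacent to $Q$. Either this vertex alone, or this vertex and its successor, join $Q$ to another component. Since $K'$ is $2p^{-2}$-robust, we can greedily find $p^{-2}$ disjoint connecting sets of this kind. One of them lies in $S_{j+1}$ with probability at least $1-(1-p^2)^{p^{-2}}\ge1/2$.

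Hence the expected number of components of $U_{j+1}$, minus one, is at most $\frac34(q-1)$. So $U_L$ is disconnected with probability at most $\Delta^6(3/4)^L\le\Delta^{-80}$. If $U_L$ is connected, then so is $K_x(f)-Z$. There are at most $t\Delta^{49}$ choices of $x$ and $Z$, and the lemma follows.
\end{proof}

We now fix a family of vertex sets, called \emph{zones}, of three kinds.
\begin{enumerate}[(a)]
\item For each cluster $K$ and each exposed vertex of $K$, take $c$ of its neighbors in $K$. Here $c=c_0$ if $K$ is small and $c=c_1$ if $K$ is large.
\item For each body of each large cluster, fix a certificate, and take all vertices occurring in it.
\item For each edge of $H$, take its two ends.
\end{enumerate}
Each zone has at most $4c_1d_1\le\Delta$ vertices. A zone of kind (a) or (b) containing $v$ can be charged to an edge at $v$ in its cluster, with no edge charged twice. By \eqref{eq:load}, each vertex lies in at most $2\Delta$ such zones, and in at most $3\Delta$ zones altogether.

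\begin{LEM}\label{lem:color}
There is a coloring $f$ of all vertices with the following properties, for every cluster $K$ and color $x$.
\begin{enumerate}[(i)]
\item If $K$ is small, then $K_x(f)$ is $8$-robust.
\item If $U\subseteq V$ meets each zone in at most four vertices, then every vertex of $K$ has a neighbor in $K_x(f)-U$.
\item Suppose that $K$ is large, $U$ is as in (ii), and $g$ is a coloring that agrees with $f$ outside $U$. Then each component of $K_x(g)$ contains more than $M$ nodes counted by $\nu(K)$.
\end{enumerate}
\end{LEM}
\begin{proof}
We avoid three kinds of bad events. The first is that (i) fails for a given small cluster. The second is that some color occurs fewer than $c/(2t)$ times in a given zone of kind (a) and size $c$. By Chernoff's inequality, this has probability at most $te^{-c_0/(8t)}$.

For the third, fix a certificate. Let $W_x$ be the total weight of its items all of whose vertices have color $x$. The event is that $W_x<c_1d_1/(2t^2)$ for some $x$. The mean of $W_x$ is at least $c_1d_1/t^2$. Recoloring one vertex changes $W_x$ by at most the weight of the items containing it. These bounds are at most $c_1$ each and sum to at most $4c_1d_1$. By the bounded differences inequality~\cite{mcdiarmid}, the event has probability at most $te^{-d_1/(8t^4)}$.

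Thus every bad event has probability at most $\Delta^{-8}$. Each is determined by the colors of at most $\Delta^6$ vertices, and each vertex affects at most $3\Delta$ events. The Lov\'asz local lemma~\cite{as} gives a coloring $f$ avoiding them all. Then (i) holds, and (ii) holds because $c_0/(2t)\ge5$.

For (iii), let $Q$ be a component of $K_x(g)$. Note that $m_Q(v)=m_K(v)$ for each vertex $v\in Q$. Each exposed vertex of $Q$ has at least $c_1/(2t)-4\ge2c_0$ neighbors in $Q$. For each body of $Q$, the items of its certificate that lie in $Q$ have weight at least
\[
\frac{c_1d_1}{2t^2}-4c_1=2c_1d_0.
\]
Multiplying by $c_0/c_1$ shows that \eqref{eq:share} holds in $Q$ with $i=0$. Hence $w_0(Q)\ge0$, and (L3) applies.
\end{proof}

\section{Recoloring}\label{sec:repair}
Fix $f$ as in Lemma~\ref{lem:color}. It remains to connect the graphs $K_x(f)$ for large $K$, without disconnecting those for small $K$. Call the latter graphs \emph{small pieces}. Write $\comp(\Lambda)$ for the number of components of a graph $\Lambda$. Two vertex sets are \emph{apart} if they are disjoint and no edge of $H$ joins them.

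\begin{LEM}\label{lem:cuts}
Let $\Lambda$ be a small piece, and let $W,S_1,\dots,S_m$ be vertex sets that are pairwise apart. Suppose that $\abs{S_i}\le2$ and $\comp(\Lambda-W-S_i)>\comp(\Lambda-W)$ for every $i$. Then $m\le2\Delta\abs{W\cap\Lambda}$.
\end{LEM}
\begin{proof}
Assume $m\ge1$. For each $i$, choose two nodes that are connected in $\Lambda-W$ but separated by $S_i$. Shrink $S_i$ to a minimal set separating them. Let $A_i$ be the component of $\Lambda-W-S_i$ containing the first node.

In $\Lambda-W$, split each $v\in S_i$ into two adjacent copies. The first takes the edges from $v$ to $A_i$, and the second takes the others. By minimality, and since the sets are apart, each copy has an unsplit neighbor. The new edges form $m$ disjoint nonempty edge cuts. Deleting them all therefore leaves at least $m+1$ components, each containing an unsplit node.

At most $\Delta\abs{W\cap\Lambda}$ of these components contain a neighbor in $\Lambda$ of a vertex of $W$. Each other component contains at least nine copies, because $\Lambda$ is $8$-robust. There are at most $4m$ copies, so $m\le\Delta\abs{W\cap\Lambda}+4m/9$.
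\end{proof}

A \emph{move} is a pair $(S,x)$, where $x$ is a color and $S$ is a single vertex or the pair of ends of an edge of $H$. For a set $R$ of moves, let $V(R)$ be the union of their vertex sets. For a small piece $\Lambda$, let $E_\Lambda(R)$ be the set of edges of $\Lambda$ incident with $V(R)$. Its rank in the bond matroid of $\Lambda$ is
\[
r_\Lambda(R)=\abs{E_\Lambda(R)}-\abs{V(R)\cap\Lambda}-\comp(\Lambda-V(R))+1.
\]
Define
\[
\rho(R)=\abs{\{\text{zones meeting }V(R)\}}+\sum_\Lambda r_\Lambda(R),\qquad
\df(R)=\sum_{e\in R}\rho(\{e\})-\rho(R).
\]
Since $\rho$ is submodular, $\df$ is nonnegative, nondecreasing and supermodular.

A move $e=(S,x)$ is \emph{free from} $R$ if $\rho(R\cup\{e\})=\rho(R)+\rho(\{e\})$. It is then free from every subset of $R$. Each $\Lambda-S$ is connected, so the formula for $r_\Lambda$ shows that $e$ is free from $R$ exactly when both of the following hold:
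\begin{itemize}
\item no zone meets both $S$ and $V(R)$, so that these sets are apart;
\item $\comp(\Lambda-V(R)-S)\le\comp(\Lambda-V(R))$ for every small piece $\Lambda$, in which case equality holds.
\end{itemize}

Call $R$ \emph{valid} if $\df(R)=0$. Then each zone meets at most one move of $R$, and every $\Lambda-V(R)$ is connected. Let $f_R$ be obtained from $f$ by giving $S$ the color $x$ for each $(S,x)\in R$. For a coloring $g$, put
\[
s(g)=\sum_{K\text{ large}}\ \sum_{x=1}^t\bigl(\comp(K_x(g))-1\bigr).
\]

\begin{LEM}\label{lem:repair}
Some valid set $R$ satisfies $s(f_R)=0$.
\end{LEM}
\begin{proof}
Consider a sequence $(R;e_1,y_1;\dots;e_j,y_j)$, where $j\ge0$, the set $R$ is valid, and the $e_i,y_i$ are moves. Put $X_i=\{e_1,\dots,e_i\}$ and $Y_i=\{y_1,\dots,y_i\}$. Let $g_i$ be $f_R$ with $V(Y_i)$ uncolored, and put
\[
s_i=s(g_i),\qquad b_i=\df(R\cup X_i).
\]
We call the sequence a \emph{chain} if the following hold for $1\le i\le j$.
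\begin{enumerate}[(C1)]
\item The move $e_i$ is free from $X_{i-1}\cup Y_{i-1}$.
\item Write $e_i=(S,x)$. In some large cluster $K$, there is a path with interior $S$ whose ends lie outside $V(R)$ and in different components of $K_x(g_{i-1})$.
\item If $b_i=b_{i-1}$, then $y_i=e_i$. Otherwise $y_i\in R\setminus Y_{i-1}$ and
\[
\df\bigl((R\setminus\{y_i\})\cup X_i\bigr)<b_i.
\]
\end{enumerate}
Informally, $e_i$ is a move that we would like to make. Either nothing in $R$ obstructs it, or $y_i$ is an obstructing move that we would like to undo.

We begin with four observations.

First, (C1) and (C2) imply that $e_i\notin R$, since otherwise the path in (C2) would lie in $K_x(g_{i-1})$.

Second, a chain of length $i-1$ can be extended by any move $e_i$ satisfying (C1) and (C2). Indeed, suppose that $b_i>b_{i-1}$ and that no $y_i$ satisfies (C3). By supermodularity, removing all of $R\setminus Y_{i-1}$ from $R\cup X_i$ leaves $\df$ unchanged. Using (C1), we get the contradiction
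\[
b_i=\df\bigl((R\cap Y_{i-1})\cup X_i\bigr)=\df\bigl((R\cap Y_{i-1})\cup X_{i-1}\bigr)\le b_{i-1}.
\]

Third, the vertex sets of $y_1,\dots,y_j$ are pairwise apart. This follows from (C1), the validity of $R$, and the fact that $e_i$ is free from $R$ whenever $y_i=e_i$.

Fourth, $X_j$ is valid by (C1). So $U=V(R\cup X_j)$ meets each zone in at most four vertices, and Lemma~\ref{lem:color} applies to every coloring that agrees with $f$ outside $U$. In particular, in such a coloring, coloring an uncolored vertex never creates a new component of any $K_x$.

There are finitely many chains, since the $e_i$ are distinct. Choose one for which
\[
(s_0,b_1,s_1,\dots,b_j,s_j,\infty)
\]
is lexicographically least. By the second observation, no further move satisfies (C1) and (C2).

\begin{CLAIM}\label{claim:grow}
We have $s_i>s_{i-1}$ for $1\le i\le j$.
\end{CLAIM}
\begin{proof}[Subproof]
Suppose not, and let $S$ be the vertex set of $y_i$. By the fourth observation, $s_i=s_{i-1}$, and uncoloring $S$ splits no component of any $K_x(g_{i-1})$ with $K$ large.

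It also splits no component of $K_x(g_h)$ for $h<i$. Indeed, consider a path in $K_x(g_h)$ with nonempty interior in $S$ and ends outside $S$. By the third observation, this path lies in $K_x(g_{i-1})$. Its ends are therefore connected in $K_x(g_i)$, which is contained in $K_x(g_h)-S$.

Let $R'=R\setminus\{y_i\}$ if $y_i\in R$, and let $R'=R\cup\{e_i\}$ otherwise. In the second case, $e_i$ is free from $R\cup X_{i-1}$. So $R'$ is valid in both cases. Define $g'_h$, $s'_h$ and $b'_h$ with $R'$ in place of $R$.

For $h<i$, we obtain $g'_h$ from $g_h$ by uncoloring $S$ and coloring it again. Hence $s'_h\le s_h$. Moreover, if equality holds, then nodes outside $S$ in different components of $K_x(g_h)$ remain in different components of $K_x(g'_h)$. We also have $b'_h\le b_h$ for $h<i$. In the first case, $b'_i<b_i$ by (C3). In the second case, $s'_{i-1}<s_{i-1}$ by (C2).

Thus the sequence $s'_0,b'_1,s'_1,\dots$ first differs from the original sequence by a decrease. Let $h$ be the index of that term. If the term is $s'_h$, then $h<i$, and we consider $(R';e_1,y_1;\dots;e_h,y_h)$. If it is $b'_h$, consider the same sequence with $y_h$ chosen anew by the second observation.

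This sequence is a chain. Condition (C1) is unchanged. For (C2), the ends of the old paths lie outside $S$: in the first case because $S\subseteq V(R)$, and in the second because $e_i$ is apart from the earlier moves $e_\ell$. These ends remain in different components, because the earlier values $s_\ell$ are unchanged. For (C3), the earlier values $b_\ell$ are unchanged, and $\df((R\setminus\{y_\ell\})\cup X_\ell)$ does not increase when $R$ is replaced by $R'$. This contradicts our choice of chain.
\end{proof}

Suppose that $s_0>0$. Then $s_j\ge j+1$ by Claim~\ref{claim:grow}. Consider a large cluster $K$ and a color $x$ for which $K_x(g_j)$ has $q\ge2$ components. For each vertex of $K$, choose a neighbor in $K_x(f)-U$, and assign the vertex to the component containing that neighbor. Assign each body to its own component. This partitions $K$ into $q$ cells, each containing one component.

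By Lemma~\ref{lem:color}(iii) and (L4), more than $M/2$ edges leave each cell. So at least $qM/4$ edges join different cells. For each such edge, let $S$ be the set of its ends that are vertices. Extending the edge to the chosen neighbors of these vertices shows that $(S,x)$ satisfies (C2) with $i=j+1$.

Summing over $K$ and $x$ gives a list of at least $(j+1)M/4$ moves. By \eqref{eq:load}, each vertex occurs in at most $2t\Delta$ entries of the list. We can therefore greedily select at least
\[
\frac{(j+1)M}{32t\Delta^2}=\frac{(j+1)\Delta^3}{32t}
\]
of them whose vertex sets are pairwise apart.

Put $W=V(X_j\cup Y_j)$, so that $\abs W\le4j$. At most $4j\cdot3\Delta\cdot\Delta=12j\Delta^2$ selected moves share a zone with $W$. Each vertex lies in at most $\Delta$ small pieces. So by Lemma~\ref{lem:cuts}, at most $2\Delta\cdot\Delta\cdot4j=8j\Delta^2$ other selected moves fail to be free from $X_j\cup Y_j$. Since $\Delta>640t$, some selected move satisfies (C1) as well as (C2). This contradiction shows that $s_0=0$.
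\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cds}]
Take $R$ as in Lemma~\ref{lem:repair}. By Lemma~\ref{lem:color}(ii), each vertex of each cluster $K$ has a neighbor in $K_x(f)-V(R)$. If $K$ is small, then $K_x(f)-V(R)$ is connected because $R$ is valid, and hence $K_x(f_R)$ is connected. If $K$ is large, then $K_x(f_R)$ is connected because $s(f_R)=0$. Now apply Lemma~\ref{lem:combine}.
\end{proof}

\section{Highly connected graphs}\label{sec:main}

\begin{THM}\label{thm:main}
There is a constant $C$ with the following property. Let $G$ be an Eulerian graph having a $k$-connected spanning subgraph of maximum degree at most $\Delta$, where $\Delta\ge2$. If $k\ge C(\log\Delta)^4$, then $G$ is strongly even-cycle decomposable.
\end{THM}
\begin{proof}
Deleting parallel edges from the spanning subgraph does not affect its connectivity. Apply Proposition~\ref{prop:cds} to it with $t=2000$. The resulting sets are connected dominating sets of $G$, so Theorem~\ref{thm:cds} applies.
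\end{proof}

\begin{COR}\label{cor:reg}
There is a constant $D$ such that the following Eulerian graphs are strongly even-cycle decomposable:
\begin{enumerate}[(i)]
\item $d$-connected $d$-regular graphs with $d\ge D$;
\item connected simple vertex-transitive graphs of degree at least $D$;
\item graphs on $n\ge2$ vertices with connectivity at least $D\log n$.
\end{enumerate}
\end{COR}
\begin{proof}
A connected simple vertex-transitive graph of degree $d$ has connectivity at least $2d/3$, by a theorem of Watkins~\cite{watkins}. So (i) and (ii) follow from Theorem~\ref{thm:main}.

For (iii), we use the following result of~\cite{cgghk}. There is a constant $\beta$ such that, if each vertex of a $k$-connected graph on $n$ vertices is kept independently with probability at least $\beta\sqrt{(\log n)/k}$, then the kept vertices induce a connected graph with probability tending to $1$ as $n\to\infty$.

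Color the vertices independently and uniformly with $2000$ colors. If $D$ is large, then so is $n$, and all color classes are connected with probability greater than $1/2$. Some vertex lacks a neighbor of some color with probability at most $2000\,n\,e^{-D\log n/2000}<1/2$. So some coloring gives $2000$ disjoint connected dominating sets, and Theorem~\ref{thm:cds} completes the proof.
\end{proof}

\end{document}
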